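# The Seven Particle Breakdown of the Topologically Massive Double Copy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topologically massive gravity has been conjectured to be the double copy of topologically massive Yang-Mills theory, and this has been confirmed for tree amplitudes with up to five particles. We show that the conjecture, in its BCJ or KLT form, is false. At six and seven points there are no massive BCJ relations, so the colour-dual numerators are unique. They have spurious poles at six points, and at seven points their double copy differs from the gravitational amplitude. We also derive an on-shell recursion relation obeyed by both theories. It gives a different double copy that holds at every multiplicity.

## 1 Introduction

In three dimensions a Chern-Simons term gives a mass to a gauge boson or a graviton without breaking gauge invariance [1]. The resulting theories, topologically massive Yang-Mills theory (TMYM) and topologically massive gravity (TMG), each propagate a single polarization. This makes them a simple place to ask whether the double copy [2] extends to massive force carriers. Such extensions are delicate, since a theory with a single mass generically acquires spurious poles when double copied at five points [3].

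Moynihan conjectured that TMG is the double copy of TMYM, on the basis of three particle amplitudes, matter amplitudes and the propagators [4]. The four particle relation was established in [5, 6]. Carrillo González, Momeni and Rumbutis [5] also found that three dimensional kinematics produces one BCJ relation at five points, that TMYM satisfies it, and that the double copy agrees numerically with TMG. The role of the topological modes was clarified in [7]. Higher multiplicities have remained open [8, 9], with further BCJ relations expected to appear [8].

In this paper we settle the conjecture. Our results are the following.

1. For generic three dimensional momenta there are no massive BCJ relations at six or seven points. The unique six particle numerators of TMYM have a Lorentz invariant spurious pole.
2. **The seven particle double copy of TMYM is not the seven graviton amplitude of TMG.** No locality assumption is made on the numerators.
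3. Every TMG tree amplitude can nevertheless be obtained from a recursive expansion of the TMYM amplitude, by double copying its three and four particle factors.

We take the results of [5] up to five points as input. The falsity of the conjecture does not depend on them, since they are themselves cases of it.

The idea behind the second result is to put too many propagators on shell. Five simultaneous poles determine all of the seven particle numerators, and a sixth pole then tests them. The Aharonov-Bohm singularity of the gauge theory lets us show that this test fails, without computing a seven particle Feynman diagram.

## 2 The Massive Double Copy in 2+1 Dimensions

We work at tree level with generic colour factors and complex incoming momenta, and set the mass to one. After absorbing factors of $i$, the metric is Euclidean, plane waves are $e^{p\cdot x}$, and
$$p_i^2=1,\qquad p_i\times\epsilon_i=i\epsilon_i,\qquad P_I=\sum_{i\in I}p_i,\qquad D_I=P_I^2-1 .$$
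The graviton polarization is $\epsilon_i\otimes\epsilon_i$.

If $P\neq0$ and $P^2\neq1$, the linearised field equations force the curvature to vanish, so every solution is pure gauge. The gauge can then be fixed with a propagator that is holomorphic near $P$. The amplitudes of both theories are therefore singular only at the simple poles $D_I=0$ and at the soft loci $P_I=0$ (see also [7]).

Let $L_n$ be the space of assignments $\nu_\Gamma$ to cubic graphs that obey antisymmetry and the Jacobi identities. It has dimension $(n-2)!$. Let $N_\Gamma$ be any numerators for TMYM, and let $D_\Gamma$ be the product of the $D_I$ in $\Gamma$. We define
$$\mathcal A_n(\nu)=\sum_\Gamma\frac{\nu_\Gamma N_\Gamma}{D_\Gamma},\qquad B_n(\nu,\nu')=\sum_\Gamma\frac{\nu_\Gamma\nu'_\Gamma}{D_\Gamma}.\tag{2.1}$$
The first is the gauge theory amplitude with colour replaced by $\nu$. The second is the matrix of massive bi-adjoint scalar amplitudes.

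Colour-dual numerators $\hat N_n\in L_n$ and their double copy are defined by
$$B_n(\hat N_n,\cdot)=\mathcal A_n,\qquad \mathcal M_n^{\rm DC}=B_n(\hat N_n,\hat N_n).\tag{2.2}$$
Each null vector of $B_n$ imposes a BCJ relation on $\mathcal A_n$. If $B_n$ is invertible, the numerators are unique and $\mathcal M_n^{\rm DC}=B_n^{-1}(\mathcal A_n,\mathcal A_n)$ is the massive KLT formula of [3]. The conjecture is that $\mathcal M^{\rm DC}_n$ equals the TMG amplitude $\mathcal M_n$.

Restricting to the graphs that contain a channel $I$ maps $L_n$ onto a product of two lower point spaces. We normalise the couplings so that the residues of $\mathcal A$, $B$ and $\mathcal M$ at $D_I=0$ are $\mathcal A_L\otimes\mathcal A_R$, $B_L\otimes B_R$ and $\mathcal M_L\mathcal M_R$.

### 2.1 Three, Four and Five Particles

From [5] we use the following. The three particle amplitude is $\mathcal A_3\propto\epsilon_1\cdot(\epsilon_2\times\epsilon_3)$. The matrix $B_4$ is invertible, $B_5$ has generic rank five, and $\mathcal A_5$ annihilates its null vector. Finally,
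$$\mathcal M_n^{\rm DC}=\mathcal M_n,\qquad n=3,4,5.\tag{2.3}$$

We also need the four particle numerators, which we rederive in appendix C. With $C=\epsilon_1\times\epsilon_2$, $C'=\epsilon_3\times\epsilon_4$ and $s=P_{12}^2$,
$$N_s=-4\,C\cdot C'+i\Big(3+\frac1s\Big)P_{12}\cdot(C\times C'),\qquad \hat N_s=N_s-D_s(N_s+N_t+N_u).\tag{2.4}$$
The other channels follow by cycling $2,3,4$.

In the forward limit $Q=P_{12}\to0$, the vectors $C$ and $C'$ become nonzero multiples of $p_1$ and $p_3$. If $Q$ is of order $\eta$ in a non-null direction, all three numerators $\hat N$ are $O(1/\eta)$, and
$$\hat N_s=2i\,\frac{Q\cdot(C\times C')}{Q^2}+O(1).\tag{2.5}$$
This is the Aharonov-Bohm singularity. The factor of two is the doubling explained in [7].

## 3 Six Particle Amplitudes

At six points $B_6$ is a $24\times24$ matrix, but it is controlled by a simpler linear system. The unknowns are a vector $\alpha\in\mathbb C^6$ and a vector $z^{ij}\in\mathbb C^6$ for each unordered pair of legs, subject to
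$$\sum_k\alpha_k=0,\qquad\sum_k\alpha_kp_k=0,\qquad z^{ij}_i=z^{ij}_j=0,\qquad\sum_kz^{ij}_kp_k=0.\tag{3.1}$$
For a triple $I=\{i,j,k\}$ write $\alpha_I=\alpha_i+\alpha_j+\alpha_k$ and $f_I=z^{ij}_k+z^{jk}_i+z^{ki}_j$. The equations are
$$\sum_{j\ne i}z^{ij}_k=\alpha_i-\alpha_k,\qquad f_I-f_{I^c}=(1-D_I)\alpha_I .\tag{3.2}$$

We call a configuration *regular* if

- any four of its momenta span $\mathbb C^3$,
- at most one two particle $D_{ij}$ vanishes, and
- (3.1) and (3.2) have only the zero solution.

These are open conditions, and a regular configuration may lie on poles. In appendix A we show that **$B_6^{-1}$ is holomorphic at every regular configuration**.

The numerators $\hat N_6$ are then holomorphic there as well, provided no $P_I$ vanishes. They could only have poles along some $D_I=0$. Near a generic point of such a pole, choose a holomorphic $\tilde N\in L_6$ that restricts to a product of lower point colour-dual numerators. Then $B_6\tilde N-\mathcal A_6$ has no pole, so neither does $\hat N_6=\tilde N-B_6^{-1}(B_6\tilde N-\mathcal A_6)$.

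Appendix B exhibits regular configurations on both a two particle and a three particle pole. Hence $B_6$ is generically invertible, and $\hat N_6$ has no pole along any $D_I=0$.

It must have a pole somewhere else. Otherwise it would be holomorphic at all non-collinear configurations, by Hartogs' theorem. But its restriction to $D_{123}=0$ is $\hat N_4\otimes\hat N_4$, which diverges as $P_{12}\to0$ by (2.5). Since $\hat N_6$ is unique, this spurious pole is Lorentz invariant. So TMYM has no local colour-dual numerators at six points, even if axial gauge denominators are allowed.

## 4 Seven Particle Amplitudes

### 4.1 Five Simultaneous Poles

Label the legs $0,1,\dots,5,*$. A graph rooted at $*$ is a nested commutator, on which commuting with leg $0$ acts as a derivation. Suppose leg $0$ is attached to an edge that separates the legs $J$ from $*$. The Jacobi identity then gives
$$\nu(0\text{ attached to that edge})=\sum_{j\in J}\nu(0\text{ attached to leg }j).\tag{4.1}$$
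Comparing dimensions, $L_7=\bigoplus_{j=1}^5L_6^{(j)}$, where block $j$ consists of the graphs containing the channel $\{0,j\}$. No graph contains two of these channels, so
$$B_7=\bigoplus_{j=1}^5\frac{B^{(j)}}{D_{0j}}+B'.\tag{4.2}$$
Here $B'$ has no pole in any $D_{0j}$. On $D_{0j}=0$, the block $B^{(j)}$ is $B_6$ for the momenta obtained by fusing legs $0$ and $j$. We call these momenta *configuration $j$*.

All five $D_{0j}$ can vanish together. Write vectors as $(h;u,\bar u)$, with square $h^2+\frac34u\bar u$, and take
$$p_0=(1;0,0),\qquad p_j=(-\tfrac12;\xi_j,\xi_j^{-1}),\qquad p_*=(\tfrac32;-\Xi,-\bar\Xi),\tag{4.3}$$
where $\Xi=\sum_j\xi_j$ and $\bar\Xi=\sum_j\xi_j^{-1}$ obey $\Xi\bar\Xi=-\frac53$. We call this family $\mathcal F$.

Fix $r$ with $r^2=-\frac53$. Let $\Sigma\subset\mathcal F$ be the surface
$$\xi_3+\xi_4+\xi_5=\xi_3^{-1}+\xi_4^{-1}+\xi_5^{-1}=r,\qquad \xi_1+\xi_2+r(1+\xi_1\xi_2)=0.\tag{4.4}$$
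On it a sixth propagator, $D\equiv D_{345}$, vanishes. The first two equations define a curve $\mathcal C$, on which $\xi_4$ and $\xi_5$ are the roots of
$$\xi^2-(r-\xi_3)\,\xi+\frac{r-\xi_3}{r-\xi_3^{-1}}=0 .\tag{4.5}$$
The discriminant has a simple pole at $\xi_3=1/r$, so $\mathcal C$ is irreducible, and therefore so is $\Sigma$. We write $\Sigma_0\subset\Sigma$ for the curve $\xi_1=-\xi_2=1$.

At a generic point of $\Sigma$ no other $D_I$, and no $P_I$, vanishes. Indeed $D_{0*}=4$ and $D_{0345}=-2$. Every other $P_I^2$ is non-constant, as one sees by sending $\xi_1$ or $\xi_2$ to infinity, or by moving along $\mathcal C$.

Appendices B and C establish three further facts.

- **(a)** Configurations $3,4,5$ are regular, with all $P_I\ne0$, at a generic point of $\Sigma_0$. They are therefore also regular at a generic point of $\Sigma$.
- **(b)** Configurations $1,2$ are regular at a generic point of $\Sigma$.
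- **(c)** The amplitude $\mathcal M_4(p_3,p_4,p_5,-P_{345})$ does not vanish identically on $\mathcal C$.

Now work near a generic point $x\in\Sigma$. By (a), (b) and (4.2), $B_7$ is invertible when the $D_{0j}$ are small and nonzero at fixed $D\ne0$. So there are no seven particle BCJ relations. Moreover $B_7^{-1}$ is holomorphic, and vanishes, at the nearby points of $\mathcal F$ with $D\neq0$.

Choose a holomorphic $\tilde N\in L_7$ whose block $j$ equals $\mathcal A_3\hat N_6$ on $D_{0j}=0$. This is possible by section 3. Define
$$R=B_7\tilde N-\mathcal A_7,\qquad \Psi=\mathcal M_7-2\mathcal A_7(\tilde N)+B_7(\tilde N,\tilde N).\tag{4.6}$$
By construction $R$ has no pole in any $D_{0j}$, so $DR$ is holomorphic at $x$.

Suppose that $\mathcal M_7=\mathcal M_7^{\rm DC}$. Then $\Psi=B_7^{-1}(R,R)$, which is holomorphic and zero at the points of $\mathcal F$ with $D\neq0$. By (4.6), the only possible singularities of $\Psi$ near $x$ are simple poles in $D$ and the $D_{0j}$. Each residue on $D_{0j}=0$ vanishes on an open set, and hence identically. Thus $D\Psi$ is holomorphic at $x$ and vanishes on $\mathcal F$. The conjecture therefore requires
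$$(D\Psi)(x)=0.\tag{4.7}$$

### 4.2 The Sixth Pole

We can also compute $(D\Psi)(x)$ by factorising on $D=0$. This channel separates the legs $3,4,5$ from a five particle amplitude with legs $0,1,2,e,*$, where $p_e=P_{345}$. Using (2.3),
$$D\Psi\big|_{D=0}=(B_4\otimes B_5)(\Delta,\Delta),\qquad\Delta=\tilde N-\hat N_4\otimes\hat N_5,\tag{4.8}$$
with $\tilde N$ restricted to the graphs containing this channel. The covector $\rho=(B_4\otimes B_5)\Delta$ is the residue of $R$, so it is holomorphic at $x$.

As in (4.1), we have $L_5=L_4^{(1)}\oplus L_4^{(2)}\oplus L_4^{(e)}$. Let $\nu_\circ\in L_5$ be the vector that selects the colour ordering $(e,0,*,1,2)$. It equals $\pm1$ on the five planar graphs, whose channels are
$$(e0,12),\quad(0*,12),\quad(e0,*1),\quad(0*,2e),\quad(*1,2e),\tag{4.9}$$
and it vanishes on all other graphs. In particular $\nu_\circ\in L_4^{(e)}$.

Put $b=B_5(\nu_\circ,\nu_\circ)$, and define $W\in L_4$ by $\rho(\cdot\otimes\nu_\circ)=B_4(W,\cdot)$. In terms of sums over the graphs (4.9),
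$$b=\sum_\Gamma\frac1{D_\Gamma},\qquad W=\sum_\Gamma\pm\frac{\tilde N_\Gamma}{D_\Gamma}-\mathcal A_5(\nu_\circ)\,\hat N_4 .\tag{4.10}$$
Neither has a pole in $D_{01}$ or $D_{02}$.

Suppose $b(x)\neq0$. For small $D_{01}$ and $D_{02}$, the form $B_5$ is then non-degenerate on $L_4^{(1)}\oplus L_4^{(2)}\oplus\mathbb C\nu_\circ$. Since $B_5$ has rank five, this subspace is a complement to its kernel. We may therefore evaluate (4.8) by inverting $B_4\otimes B_5$ there and contracting twice with $\rho$. As $D_{01},D_{02}\to0$, the inverse of $B_5$ tends to $\nu_\circ\otimes\nu_\circ/b$. We find
$$(D\Psi)(x)=\frac{B_4(W,W)}{b}.\tag{4.11}$$

### 4.3 The Soft Limit

It remains to show that $b$ and $B_4(W,W)$ are not identically zero on $\Sigma$. Fix a generic point of $\mathcal C$ and approach $\Sigma_0$, with $\eta=\xi_1+\xi_2\to0$. Then
$$Q\equiv p_0+p_1+p_2=(0;\eta,-\eta)+O(\eta^2),\qquad D_{12}=Q^2=-\tfrac34\eta^2+O(\eta^3).$$
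The other propagators in (4.9) stay finite, since
$$D_{e0}=-2,\qquad D_{0*}=4,\qquad D_{*1}\to-\tfrac12(1+3r),\qquad D_{2e}\to\tfrac12(5-3r).$$
The soft channel $\{0,1,2\}$ is not planar in this ordering. It follows that
$$b=-\frac1{4D_{12}}+O(1),\qquad \mathcal A_5(\nu_\circ)=O(1/D_{12}).\tag{4.12}$$

Next consider the numerators in (4.10). Blocks $3,4,5$ of $\tilde N$ stay bounded, by (a). Configurations $1$ and $2$ lie on the pole $D=0$. On the graphs we need, their blocks therefore factorise into $\hat N_4$, a three particle amplitude, and a nearly forward four particle numerator. These blocks are $O(1/\eta)$. The last three graphs in (4.9) thus contribute only $O(1/\eta)$ to $W$.

In the graph $(e0,12)$, leg $0$ is attached to the edge carrying $3,4,5$. By (4.1) its numerator involves only the bounded blocks.

In the graph $(0*,12)$, leg $0$ is attached to the root, and all five blocks contribute. Blocks $1$ and $2$ enter through their forward channel, so by (2.5)
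$$\tilde N_{(0*,12)}=c\,\hat N_4+O(1),\qquad c=\frac{Q\cdot\big((\kappa_1p_2+\kappa_2p_1)\times p_*\big)}{Q^2},\tag{4.13}$$
for some nonzero constants $\kappa_1,\kappa_2$.

At $\eta=0$ a half turn about $p_0$ exchanges $p_1$ and $p_2$, so $\kappa_1=\pm\kappa_2$. The momenta $p_1,p_2,p_*$ then lie in the plane $u=\bar u$, and $Q$ is normal to this plane at leading order. The vector $p_*=(\frac32;-r,-r)$ is parallel to neither $p_1+p_2=(-1;0,0)$ nor $p_1-p_2=(0;2,2)$. For either sign, therefore, $c$ has a simple pole in $\eta$.

Putting this together, $D_{12}W=\pm\frac14c\,\hat N_4+O(1)$, and
$$\frac{B_4(W,W)}{b}=-\frac{c^2}{4D_{12}}\,\mathcal M_4(p_3,p_4,p_5,-P_{345})+O(\eta^{-3}).\tag{4.14}$$
By (c), the first term is a nonzero multiple of $\eta^{-4}$ at leading order. So (4.11) is nonzero at a generic point of $\Sigma$, which contradicts (4.7). We conclude that
$$\boxed{\ \mathcal M_7^{\rm DC}\neq\mathcal M_7\ }$$
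Both sides are rational functions, so they differ at generic kinematics.

We used only the location and order of the singularities of $\mathcal M_7$, and its residue on one channel. The mismatch therefore cannot be repaired by adding local interactions to TMG that begin at six or seven gravitons.

## 5 A Recursive Double Copy

A different double copy does hold at every multiplicity. To find it, we adapt the all-line transverse shift of [10] to three dimensions. For $n\ge5$, choose generic $c_i$ with $\sum_ic_i\epsilon_i=0$, and set
$$p_i(z)=p_i+z\,c_i\epsilon_i .\tag{5.1}$$
This preserves momentum conservation and the mass shell. The same $\epsilon_i$ remains the polarization for all $z$.

The shifts sweep out a space of dimension $n-3\ge2$. The soft loci, and the intersections of distinct poles, have codimension at least two, so a generic line avoids them. The vectors $c_i\epsilon_i$ are generic null momenta with zero sum. Each $D_I(z)$ is therefore a quadratic, with roots $z_I^\pm$.

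By gauge invariance we may replace each polarization by
$$\epsilon_i-\frac{p_i(z)}{zc_i}=-\frac{p_i}{zc_i}=O(1/z).$$
Covariant propagators are $O(z^{-2})$ and gravitational vertices are $O(z^3)$. A tree has at most $n-2$ vertices, so $\mathcal M_n(z)=O(z^{n}z^{-2n})$. Similarly $\mathcal A_n(z)=O(z^{4-n}z^{-n})$.

Both amplitudes vanish at infinity, and Cauchy's theorem gives
$$\mathcal A_n=\sum_{I,\pm}w_I^\pm\,(\mathcal A_L\mathcal A_R)(z_I^\pm),\qquad \mathcal M_n=\sum_{I,\pm}w_I^\pm\,(\mathcal M_L\mathcal M_R)(z_I^\pm),\qquad w_I^\pm=\frac{1}{D_I}\frac{z_I^\mp}{z_I^\mp-z_I^\pm}.\tag{5.2}$$
We iterate, using the same shifts in both theories, until only three and four particle amplitudes remain. Let $T$ label the resulting terms and $v$ their factors. Then, for every $n$,
$$\mathcal A_n=\sum_Tw_T\prod_{v\in T}\mathcal A_v,\qquad\mathcal M_n=\sum_Tw_T\prod_{v\in T}\mathcal M_v^{\rm DC}.\tag{5.3}$$
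The weights $w_T$ are the same in the two sums. This result uses (2.3) only for $n=3,4$.

## 6 Discussion

We have shown that the BCJ double copy of TMYM does not reproduce TMG. The degeneracy of $B_5$ that removes the spurious poles at five points has no analogue at six or seven points. Without it the numerators have no generalised gauge freedom left, and they cannot factorise correctly on all six poles of section 4 at once. This differs from pure Chern-Simons theory, whose Feynman rules obey colour-kinematics duality off shell [11].

Several questions remain. We have not decided whether $\mathcal M_6^{\rm DC}=\mathcal M_6$, since the spurious pole of $\hat N_6$ could cancel in the double copy. The first failure is therefore at six or seven points. Our argument also says nothing against double copies of special classical solutions. Finally, it would be interesting to sum (5.3) into a closed form, which would show what must be added to the KLT formula at each multiplicity.

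## A The Six Particle Matrix

Here we show that $B_6^{-1}$ is bounded near a regular configuration. It is then holomorphic there, by Riemann's extension theorem.

### A.1 Reduction

Choose the signs of the graphs as in the scattering forms of [12]. An element of $L_6$ is then an antisymmetric function $\nu_{IJK}$ of three mutually compatible channels, with $\sum_K\nu_{IJK}=0$.

Away from the poles, suppose that $B_6(\nu,\nu')=\sum_\Gamma\ell_\Gamma\nu'_\Gamma$ for all $\nu'\in L_6$. Then $\nu_\Gamma/D_\Gamma-\ell_\Gamma$ is a combination of Jacobi identities:
$$\nu_{IJK}=D_ID_JD_K(\ell_{IJK}+v_{IJ}+v_{JK}+v_{KI}),\qquad v_{IJ}=-v_{JI}.\tag{A.1}$$
We write $\simeq$ for equality up to terms linear in $\ell$ with polynomial coefficients.

The three channels $K$ that complete $I,J$ resolve a quartic vertex. Hence $\sum_KD_K=1+\chi_ID_J+\chi_JD_I$, where $\chi$ is $1$ on two particle channels and $0$ otherwise. The Jacobi identity becomes
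$$v_{IJ}\simeq t^I_J-t^J_I,\qquad t^I_J\equiv\sum_KD_Kv_{IK}-\chi_ID_Jv_{IJ}.\tag{A.2}$$

For a three particle channel, $t^{123}_J$ takes one value $y_{123}$ for all pairs $J\subset\{1,2,3\}$, and another value $y_{456}$ for $J\subset\{4,5,6\}$.

For $I=12$, the compatible channels are the pairs drawn from the five legs $(12),3,4,5,6$. For each such leg $a$, put $\phi_a=\sum_{J\ni a}D_Jv_{12,J}$ and $c_a=\frac14\sum_{a'}\phi_{a'}-\phi_a$. Then
$$t^{12}_{aa'}=c_a+c_{a'},\qquad c_a+\phi_a=\sum_{a'}c_{a'} .\tag{A.3}$$
We regard $c$ as a vector $c^{12}\in\mathbb C^6$ by giving legs $1$ and $2$ the value of the composite leg. Now define
$$z^{ij}=D_{ij}c^{ij},\qquad\hat y_I=D_Iy_I,\qquad X^{ij}=\sum_kc_k^{ij}p_k,$$
$$Z_{ik}=\sum_{j\neq i}z^{ij}_k,\qquad Y_{ijk}=\hat y_{ijk}-\sum_{\rm cyclic}(z^{ij}_i+z^{ij}_k).\tag{A.4}$$
At this stage $z^{ij}_i=z^{ij}_j$ need not vanish.

Substitute (A.2) into the definition of $y_I$ and into the second equation of (A.3), using
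$$D_{12}+D_{13}+D_{23}=1+D_{123},\qquad D_{kl}=1+2p_k\cdot p_l,\qquad D_{12k}=D_{12}+1+2p_k\cdot P_{12}.$$
The first substitution gives $y_{I^c}-y_I\simeq Y_I$. Altogether, for $k\notin\{i,j\}$, we obtain
$$\begin{gathered}Y_I+Y_{I^c}\simeq0,\qquad 2X^{ij}\cdot p_k\simeq Y_{ijk}+Z_{ki}+Z_{kj},\\ 2X^{ij}\cdot P_{ij}\simeq\sum_kY_{ijk}+Z_{ii}+Z_{ij}+Z_{ji}+Z_{jj},\end{gathered}\tag{A.5}$$
$$\sum_lz^{ij}_lp_l=D_{ij}X^{ij},\qquad\hat y_{I^c}-\hat y_I\simeq D_IY_I .\tag{A.6}$$
This is a linear system for $(z,\hat y,X)$ whose coefficients are polynomial, even on the poles.

We show below that at a regular configuration its homogeneous solutions form a space of dimension $24$, and that they drop out of (A.1). The system then has locally constant rank. Any solution is thus a homogeneous one plus one of size $O(|\ell|)$. By (A.1) and (A.2), $\nu$ depends on $t$ only through the products $D_It^I_J$, that is, through $z$ and $\hat y$. Hence $|\nu|=O(|\ell|)$, as required.

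### A.2 The Homogeneous Solutions

Set $\ell=0$. Let $\mathcal S$ be the space of solutions of (A.5) with $(Y,Z)\in\mathbb C^{20}\oplus\mathbb C^{36}$ treated as independent variables. Any four momenta span, so $(Y,Z)$ determines $X$. The space $\mathcal S$ contains the $23$ dimensional subspace $\mathcal S_0$ given by
$$X^{ij}=V_i+V_j,\qquad Y_I=\alpha_I,\qquad Z_{ki}=2p_k\cdot V_i-\alpha_i-\tfrac12\alpha_k,\qquad\sum_i\alpha_i=0.\tag{A.7}$$

**Solutions with $V=0$.** Suppose a solution of the full system has the form (A.7) with $V=0$ and $\sum\alpha_ip_i=0$. Subtract $w_{ij}=z^{ij}_i$ from every component of $z^{ij}$. The diagonal of $Z$ gives $\sum_jw_{ij}=-\frac32\alpha_i$. The equations for $Z_{ik}-Z_{ii}$ and $Y_I-Y_{I^c}$ then become exactly (3.2). By regularity, $\alpha=0$ and $z^{ij}_k=w_{ij}$. Since the $w_{ij}$ have zero row sums, these solutions form a space of dimension $9$.

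**The quadratic form.** Give $\mathbb C^{56}$ the non-degenerate form $\sum_IY_I^2-\operatorname{tr}Z^2$. Let $(Y',Z')$ be obtained from any $(z,\hat y)$ through (A.4). For an element of $\mathcal S$,
$$\sum_IY_IY'_I-\operatorname{tr}ZZ'=\sum_IY_I\hat y_I-2\sum_{i<j}X^{ij}\cdot\sum_kz^{ij}_kp_k .\tag{A.8}$$

Consider the $40$ dimensional space of $(z,\hat y)$ for which both left hand sides of (A.6) vanish. Equations (A.5) say precisely that $(Y,Z)$ is orthogonal to its image. That image has dimension $40-9$, so $\dim\mathcal S=25$.

Given an element of $\mathcal S$, choose any $(z,\hat y)$ that solves (A.6). This can be corrected to a full solution exactly when $(Y-Y',Z-Z')$ is orthogonal to $\mathcal S$. By (A.8), this means that the element is a null vector of the following form on $\mathcal S$:
$$F=2\sum_{i<j}D_{ij}(X^{ij})^2+\sum_I\big(1+\tfrac12D_I\big)Y_I^2-\operatorname{tr}Z^2 .$$

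We can evaluate $F$ on $\mathcal S_0$. We use $\sum_{j\ne i}D_{ij}=3$, together with the following sums over the twenty triples, valid when $\sum a_i=0$:
$$\sum_Ia_I^2=6\sum_i a_i^2,\qquad\sum_Ia_I^4=6\Big(\sum_i a_i^2\Big)^2-6\sum_i a_i^4 .$$
Polarising the second gives $\sum_ID_I\alpha_I^2=4(\sum\alpha_ip_i)^2$, and we find
$$F\big|_{\mathcal S_0}=2\Big(\sum_i(V_i+\alpha_ip_i)\Big)^2+4\Big(\sum_ip_i\times V_i\Big)^2 .\tag{A.9}$$
The null space $\mathcal R$ of this restricted form is where both vectors vanish. It has dimension $17$.

**Trivial solutions.** Let $S$ be a symmetric matrix with zero diagonal. Let its row sums be $\sigma_i$, with mean $\bar\sigma$, and put $V_i=\sum_kS_{ik}p_k$ and $\alpha_i=\bar\sigma-\sigma_i$. Take
$$z^{ij}_k=D_{ij}(S_{ik}+S_{jk})+w_{ij},\qquad\hat y_{ijk}=D_{ijk}(S_{ij}+S_{jk}+S_{ki})+w'_{ijk},$$
with $\sum_jw_{kj}=-\bar\sigma-\frac12\alpha_k$ and $w'_I=w'_{I^c}$. Then $Z$ is as in (A.7), and $Y_I-Y_{I^c}=2\alpha_I$. We fix $w'$ so that $Y_I=\alpha_I$.

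This gives $15+9=24$ solutions. Off the poles, $S$ cancels from $t^I_J-t^J_I$, and $w,w'$ cancel from the cyclic sum in (A.1). Their images form a subspace $\mathcal T\subset\mathcal R$.

**There are no others.** If $V=0$ for some $S$, the first step gives $D_{ij}(S_{ik}+S_{jk}-S_{ij})=0$. Since at most one $D_{ij}$ vanishes, $S=0$. So $S\mapsto V$ is an isomorphism onto the $15$ dimensional space $\sum p_i\times V_i=0$. Hence $\mathcal R=\mathcal T\oplus\mathcal K$, where $\mathcal K$ is the two dimensional space with $V=0$ and $\sum\alpha_ip_i=0$.

By the first step again, no nonzero element of $\mathcal K$ is a null vector of $F$. The $2\times2$ pairing between $\mathcal K$ and $\mathcal S/\mathcal S_0$ is therefore non-degenerate. Any null vector of $F$ must then lie in $\mathcal S_0$, hence in $\mathcal R$, and hence in $\mathcal T$. The $24$ trivial solutions are the only ones.

## B Two Regular Configurations

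We first derive two consequences of (3.1) and (3.2). Let $I^c=\{i,j,k\}$. Adding the first equation of (3.2) over the legs in $I$, and subtracting it for $i$ and $j$, gives
$$\sum_{\{a,b\}\subset I}z^{ab}_k=z^{ij}_k+\alpha_I .\tag{B.1}$$

Next let $\omega$ and $\pi$ be linear functions of momentum with $\omega_1=\omega_2=\frac12$ and $\pi_1=\pi_2=0$, and suppose at most one other $\pi_d$ vanishes. Choose numbers $A_3,\dots,A_6$ with $A_d\pi_d\propto1+2\omega_d$. For $\{a,b,c,d\}=\{3,4,5,6\}$, some combination of $\omega$ and $\pi$ takes the values
$$A_c+A_d\ \text{ on }p_1,p_2,\qquad 2A_c\omega_c-A_d\ \text{ on }p_c,\qquad2A_d\omega_d-A_c\ \text{ on }p_d .$$
Apply it to $\sum_iz^{ab}_ip_i=0$ and sum over the pairs $ab$. Simplifying the coefficient of each $A_d$ with (B.1) and (3.2), we get
$$\sum_dA_d(1-2\omega_d)z^{12}_d=-\sum_dA_d(D_{12d}+1+2\omega_d)\alpha_{12d}.\tag{B.2}$$

Now take one of the configurations of section 4.1. Call the fused leg $+$, keep the leg $*$, and relabel the other four legs $\{a,b,c,d\}=\{1,2,3,4\}$. With $q(\xi)=(-\frac12;\xi,\xi^{-1})$, we have $p_a=q(\xi_a)$ and $p_+=-q(-\xi_+)$.

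If the five arguments of $q$ are distinct, any three of these momenta are independent, and no $P_I$ vanishes. When $p_*$ is expanded in $q(\xi),q(\xi'),q(\xi'')$, the coefficient of $q(\xi)$ is
$$\mu(\xi;\xi',\xi'')=\frac{\xi\,[\,3(\xi'+\xi'')-\Xi-\xi'\xi''\bar\Xi\,]}{(\xi-\xi')(\xi-\xi'')}.$$
The three coefficients sum to $-3$. Define
$$E_d=D_{abc}+2,\quad G_{cd}=2-D_{+cd},\quad m_{cd}=\mu(\xi_c;\xi_a,\xi_b),\quad l_{dc}=1+\mu(\xi_d;\xi_c,-\xi_+).$$

Put $\gamma_a=\alpha_a-\alpha_*$. These four numbers determine $\alpha$. From (3.1) we have $\alpha_{abc}=-\gamma_d$, $\alpha_{ab*}=-\gamma_c-\gamma_d$, and
$$\sum_a\gamma_a(\xi_a+\xi_+)=\sum_a\gamma_a(\xi_a^{-1}+\xi_+^{-1})=0.\tag{B.3}$$
Apply (B.2) to the pair $ab$, with $\omega=-h$ and $(A_*,A_+,A_c,A_d)=(1,0,-m_{cd},-m_{dc})$. This gives
$$\zeta_{cd}\equiv-4z^{ab}_*=G_{cd}(\gamma_c+\gamma_d)+m_{cd}E_d\gamma_d+m_{dc}E_c\gamma_c .\tag{B.4}$$

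By (B.1), the second equation of (3.2) for $I=\{a,b,c\}$ reads
$$\sum_{\rm cyclic}(z^{ab}_c-z^{ab}_d-z^{ab}_+-z^{ab}_*)=E_d\gamma_d .$$
Expanding $p_*$ in $p_c,p_d,p_+$ shows that each bracket equals $2l_{dc}z_*^{ab}$. Hence
$$H_d\equiv\sum_{c\neq d}l_{dc}\zeta_{cd}+2E_d\gamma_d=0.\tag{B.5}$$

Suppose $H_1$ and $H_2$ are independent on the plane (B.3). Then $\alpha=0$, and (B.4) gives $z^{ab}=0$. By (B.1), every remaining $z^{ij}$ has a vanishing component that reduces it to a relation among three independent momenta. It therefore vanishes too.

It is enough to check the independence modulo a prime. Take $r$ in the $19$-adic integers with $r\equiv7$, and take $\xi_3=3$ on $\mathcal C$. The roots of (4.5) are congruent to $9$ and $14$, and they lift by Hensel's lemma. These numbers are algebraic, so they define a complex point of $\mathcal C$.

For (a) we use configuration $3$ with $\xi_1=-\xi_2=1$. For (b) we use configuration $1$ with $\xi_2=2$, so that $\xi_1\equiv7$. In the labelling of this appendix, the values modulo $19$ are as follows. Pairs are listed in the order $cd=12,13,14,23,24$.

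| | (a) | (b) |
|---|---|---|
| $\xi_+;\ \xi_1,\dots,\xi_4$ | 3; 1, 18, 9, 14 | 7; 2, 3, 9, 14 |
| $\Xi,\ \bar\Xi$ | 7, 7 | 16, 9 |
| $E_d$ | 16, 13, 4, 4 | 2, 7, 8, 10 |
| $G_{cd}$ | 2, 14, 15, 1, 16 | 15, 17, 4, 17, 18 |
| $m_{cd}$ | 6, 14, 14, 2, 2 | 10, 3, 15, 3, 6 |
| $m_{dc}$ | 8, 7, 1, 4, 6 | 7, 6, 3, 5, 1 |
| $l_{12},l_{13},l_{14}$ | 15, 9, 8 | 18, 18, 18 |
| $l_{21},l_{23},l_{24}$ | 3, 11, 18 | 1, 14, 6 |
| first solution $\gamma$ of (B.3) | 8, 9, 18, 0 | 5, 4, 3, 0 |
| its $\zeta_{cd}$ | 12, 7, 1, 12, 10 | 10, 2, 12, 8, 5 |
| its $H_1,H_2$ | 13, 12 | 15, 18 |
| second solution $\gamma$ | 15, 7, 0, 18 | 3, 17, 0, 6 |
| its $\zeta_{cd}$ | 2, 9, 14, 10, 7 | 12, 11, 4, 10, 0 |
| its $H_1,H_2$ | 0, 6 | 4, 10 |

Both determinants are congruent to $2$, so they are nonzero. In each case the five arguments of $q$ are distinct. The only two particle propagator that vanishes modulo $19$ is $D_{12}$ in (a) and $D_{+4}$ in (b). Both configurations are therefore regular.

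Since $\Sigma_0$ and $\Sigma$ are irreducible, regularity holds at their generic points. Permuting $3,4,5$, or exchanging $1$ and $2$, proves (a) and (b).

## C The Four Particle Amplitude

With $\mathcal B=\nabla\times A+\frac12[A\times A]$, the field equation of TMYM is $\nabla\times\mathcal B+[A\times\mathcal B]=i\mathcal B$. Two plane waves source a field $A_{12}$ obeying
$$K(K-i)A_{12}=-(K+i)C,\qquad K=P_{12}\times{}.$$
The vector $C$ is transverse to $P_{12}$, and $K^2=-s$ on such vectors. Adding the quartic vertex to the exchange diagram, the coefficient of the $s$ channel colour factor is
$$C'\cdot\Big[1-\frac{(K+i)^2}{K(K-i)}\Big]C=\frac{i\,C'\cdot(3K+4i+K/s)\,C}{D_s}.$$
This gives $N_s$ in (2.4). Since $D_s+D_t+D_u=1$, the stated shift restores the Jacobi identity, and
$$\mathcal M_4=\frac{N_s^2}{D_s}+\frac{N_t^2}{D_t}+\frac{N_u^2}{D_u}-(N_s+N_t+N_u)^2 .\tag{C.1}$$

To prove (c), choose axes along the three channel momenta, which are mutually orthogonal. The four particles are then related by half turns about the axes. Let one of them have momentum $(k_1,k_2,k_3)$ and polarization
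$$(e_1,e_2,e_3)=(1-k_1^2,\ -k_1k_2-ik_3,\ -k_1k_3+ik_2).$$
Then $(s,t,u)=4(k_1^2,k_2^2,k_3^2)$, and (2.4) becomes
$$N_s=16e_1^2(e_2^2-e_3^2)+4i\Big(12k_1+\frac1{k_1}\Big)e_1^2e_2e_3,\qquad N_s+N_t+N_u=4i\,e_1e_2e_3\sum_j\frac{e_j}{k_j}.$$
The numerators $N_t$ and $N_u$ follow by cycling the indices.

On $\mathcal C$, the unit vector $p_0$ has product $\pm1$ with each channel momentum. Therefore $1/s+1/t+1/u=1$, which together with $s+t+u=4$ gives $D_sD_tD_u=3$.

Let $\xi_3\to1/r$, and take $s=P_{45}^2$. Then $k_2$ and $k_3$ grow at a common rate $\Lambda\to\infty$, while $D_s\sim\Lambda^{-4}$, and we may take $k_1\to\frac12$. The curve $\mathcal C$ is invariant under the reflection $\xi_j\to1/\xi_j$, so we may also assume that $k_2+ik_3\sim\Lambda$. At leading order,
$$N_s\approx16e_1^2(e_2+ie_3)^2=16e_1^2(1+k_1)^2(k_2+ik_3)^2\sim\Lambda^2 .$$
The first term of (C.1) grows as $\Lambda^8$. The numerators $N_t$ and $N_u$ are $O(\Lambda^4)$, so the next two terms are $O(\Lambda^6)$. The last term is $O(\Lambda^4)$. Hence $\mathcal M_4$ does not vanish identically on $\mathcal C$.
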